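\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\widehat X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\tL}{{\widetilde{\mathcal L}}}
\newcommand{\bA}{\mathbf A^\bullet}
\newcommand{\bS}{\mathbf S^\bullet}
\newcommand{\bT}{\mathbf T^\bullet}
\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}
\newcommand{\Ltwo}{\mathbf L^2_{\tL}\mathbf\Omega^\bullet}
\newcommand{\oM}{\overline M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\iie}{\mathrm{iie}}
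\newcommand{\Hmid}{\cH^{\mathrm{mid}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\slice}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The de Rham theorem for refined intersection homology]{A short proof of the de Rham theorem for refined intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin, Banagl, Leichtnam, Mazzeo and Piazza proved that, on a compact Thom--Mather stratified pseudomanifold, the $L^2$ de Rham complexes with Cheeger ideal boundary conditions realize exactly the refined middle perversity sheaves. We give a short proof, which includes the local Poincar\'e Lemma. The boundary conditions are rewritten as a Stokes formula that can be tested on the links. The local cohomology is then found by integrating in one variable, and the sheaf theory reduces to one truncation.
\end{abstract}

\maketitle

\tableofcontents

On a Witt space, Cheeger's $L^2$ de Rham cohomology \cite{Cheeger:Hodge} and the middle perversity intersection cohomology of Goresky and MacPherson \cite{GM2} are the same theory. Without the Witt condition both constructions involve choices in the middle cohomology of the even dimensional links. On the topological side these were studied, in the self-dual case, by Banagl \cite{Banagl}. On the analytic side they are ideal boundary conditions, introduced by Cheeger \cite{Cheeger:Conic} for isolated singularities and by Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP} in general. A system of such choices is called a \emph{mezzoperversity}.

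The two sides were identified by Albin, Banagl, Leichtnam, Mazzeo and Piazza \cite[Theorems 2.2, 5.6 and 5.7]{ABLMP}. They defined a category $RP(\X)$ of refined middle perversity sheaves and showed that its objects are the Deligne sheaves $\cP(\cL)$ of topological mezzoperversities $\cL$. They then showed that the $L^2$ complex of an analytic mezzoperversity $\tL$ belongs to $RP(\X)$, that every $\cL$ arises in this way, and that
\[
 \mathbb H^j(\X;\cP(\cL))\cong H^j(\cD_{\tL}(d)).
\]
Their classification goes through an octahedral diagram, Verdier duality and Banagl's truncation functor. Their analytic argument quotes from \cite{ALMP} the closedness of the domains, the Fredholm property and, most importantly, the local Poincar\'e Lemma.

We prove the same theorems, in arbitrary depth, without these inputs (Theorems \ref{thm:Deligne} and \ref{thm:Main}). From \cite{ALMP} we take only what is needed to define $\cD_{\tL}(d)$, and hence to state the result: the flat bundles in which the choices are made, and the existence of the leading coefficient on which the boundary condition is imposed.

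The main step is a change of description. The boundary condition on a form $\omega$ is defined through an asymptotic expansion of a global projection of $\omega$. We show that it says the following: if $h$ is a middle degree harmonic form on the link, orthogonal to the chosen subspace, then the fibrewise inner product of $\omega$ with $h$ satisfies Stokes' formula with no boundary term. In this form the condition is visibly closed and local, and by Fubini's theorem it is compatible with products. The Green operator of the link therefore preserves the domain. It contracts the local complex onto finitely many weighted complexes of ordinary forms on a cube, and these are handled by the fundamental theorem of calculus.

Several ingredients are classical. The radial homotopies are Cheeger's \cite{Cheeger:Hodge}, and the reduction to the cohomology of the link is the idea behind Zucker's K\"unneth theorem for warped products \cite{Zucker}. Bei \cite{Bei} treats the maximal and minimal complexes sheaf-theoretically. Detecting boundary values by integration by parts is standard, and a Green's formula for Cauchy data appears in \cite{ALMP}. Sections \ref{sec:RP} and \ref{sec:Mezzo} adapt the uniqueness argument of \cite{GM2}, using the truncation of \cite{Banagl}. Our contribution is to use the Stokes formula as the description of the domain at all depths, and the short induction that this allows.

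\section*{Notation}

Let $\X$ be an $n$-dimensional topologically stratified pseudomanifold. For $k\ge2$, we write $Y_{n-k}$ for the stratum of codimension $k$ and $\cU_k$ for the union of the strata of codimension less than $k$. Thus $\cU_2$ is the regular part and $\cU_{n+1}=\X$. We denote the inclusions by
\[
 i_k:\cU_k\to\cU_{k+1},\qquad j_k:Y_{n-k}\to\cU_{k+1},\qquad \iota_p:\{p\}\to\X .
\]
A link $Z$ of $Y_{n-k}$ has dimension $f=k-1$. The middle perversities are characterized by
\[
 q\le\bar m(k)\iff 2q<f,\qquad q>\bar n(k)\iff 2q>f .
\]
Orientations of $\X$ will play no role.

All sheaves are real, and $\bH^q$ denotes a cohomology sheaf. A bounded complex is constructible if its cohomology sheaves are locally constant of finite rank on each stratum. We use three standard facts about constructible complexes \cite[V, \S3]{Borel}: the functors $Ri_{k*}$ preserve them; their hypercohomology on a compact $\X$ is finite dimensional; and
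\begin{equation}\label{eq:Costalk}
 H^\ell(\iota_p^!\bS)\cong\bH^{\ell-n+k}(j_k^!\bS)_p\qquad\text{for }p\in Y_{n-k}.
\end{equation}

\section{Refined middle perversity sheaves}\label{sec:RP}

\begin{definition}[\cite{ABLMP}]
The category $RP(\X)$ of \textbf{refined middle perversity sheaves} is the full subcategory of the bounded constructible derived category formed by the complexes $\bS$ such that:
\begin{itemize}
\item[(RP1)] there is an isomorphism $\nu_2:\R_{\cU_2}\to\bS|_{\cU_2}$, the normalization;
\item[(RP2)] $\bH^\ell(\bS)=0$ for $\ell<0$;
\item[(RP3)] $\bH^\ell(\bS)_p=0$ for $p\in\cU_{k+1}\setminus\cU_2$ and $\ell>\bar n(k)$;
\item[(RP4)] $H^\ell(\iota_p^!\bS)=0$ for $p\in Y_{n-k}$ and $\ell\le\bar m(k)+n-k+1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:Attach}
A constructible complex $\bS$ satisfies \textup{(RP3)} and \textup{(RP4)} if and only if, for every $k\geq 2$ and $p\in Y_{n-k}$, the attaching map
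\[
 \bH^q(\bS)_p\longrightarrow\bH^q(Ri_{k*}i_k^*\bS)_p
\]
is injective for all $q$, surjective for $2q<f$, and zero for $2q>f$.
\end{lemma}

\begin{proof}
Since $\bar n$ is nondecreasing, (RP3) says that the left side vanishes for $2q>f$. By \eqref{eq:Costalk}, (RP4) says that $j_k^!\bS$ has no cohomology in degrees $\le\bar m(k)+1$. By the triangle
\[
 j_k^!\bS\to j_k^*\bS\to j_k^*Ri_{k*}i_k^*\bS\xrightarrow{+1},
\]
this means that the attaching map is bijective for $q\le\bar m(k)$ and injective for $q=\bar m(k)+1$. As $\bar n(k)\le\bar m(k)+1$, the two statements together are the stated condition.
\end{proof}

The only freedom left is the image of the attaching map in degree $f/2$, when $k$ is odd.

\section{Mezzoperversities}\label{sec:Mezzo}

Set $\cP_2=\R_{\cU_2}$. Suppose that $\cP_k$ has been constructed on $\cU_k$, and let $\bT=Ri_{k*}\cP_k$, computed from an injective resolution. If $k$ is even, set $\cP_{k+1}=\tau_{\le\bar n(k)}\bT$. If $k$ is odd, then $\cP_k$ has no cohomology in degree $\bar n(k)=f/2$, so $\bH^{f/2}(\bT)$ is supported on $Y_{n-k}$. Choose a locally constant subsheaf
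\[
 \bW(Y_{n-k})\subseteq\bH^{f/2}(\bT)|_{Y_{n-k}},
\]
and let $\cP_{k+1}\subseteq\tau_{\le f/2}\bT$ be the subcomplex that retains, in degree $f/2$, only the cocycles whose class lies in $\bW(Y_{n-k})$. In both cases $\cP_{k+1}$ extends $\cP_k$. A quasi-isomorphism between two models of $\bT$ that matches the chosen subsheaves restricts to a quasi-isomorphism of these subcomplexes, so the resolution is immaterial.

\begin{definition}[\cite{ABLMP}]
The sequence $\cL$ of choices $\bW(Y_{n-k})$ is a \textbf{topological mezzoperversity}, and $\cP(\cL)=\cP_{n+1}$ is its \textbf{Deligne sheaf}.
\end{definition}

\begin{theorem}\label{thm:Deligne}
Every $\cP(\cL)$ belongs to $RP(\X)$. Conversely, if $\bS\in RP(\X)$ has normalization $\nu_2$, there is exactly one $\cL$ for which $\nu_2$ extends to an isomorphism $\cP(\cL)\to\bS$, and the extension is unique. The sheaves in $\cL$ are the images of the attaching maps of $\bS$ in degree $f/2$.
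\end{theorem}

\begin{proof}
The complex $\cP(\cL)$ is constructible and satisfies (RP1) and (RP2). Its attaching maps are induced by the inclusions $\cP_{k+1}\subseteq\bT$, so Lemma \ref{lem:Attach} gives the other two axioms.

Conversely, suppose that $\nu_2$ has been extended to $\nu_k:\cP_k\cong i_k^*\bS$, and work on $\cU_{k+1}$. Represent $\bS$ by a bounded below complex of injectives. Using $\nu_k$ we may take $\bT=i_{k*}i_k^*\bS$, and restriction is then a chain map $\bS\to\bT$. For odd $k$, let $\bW(Y_{n-k})$ be its image on $\bH^{f/2}$. This is the image of a map of locally constant sheaves, so it is locally constant. By (RP3) and Lemma \ref{lem:Attach}, the chain maps
\[
 \bS\longleftarrow\tau_{\le\bar n(k)}\bS\longrightarrow\cP_{k+1}
\]
are quasi-isomorphisms. They extend $\nu_k$.

An isomorphism extending $\nu_k$ commutes with the attaching maps, so the choice of $\bW(Y_{n-k})$ was forced. The difference of two extensions vanishes on $\cU_k$, so it factors through $j_{k*}j_k^!\bS$. This complex has cohomology only in degrees $>\bar n(k)$, while $\cP_{k+1}$ lies in degrees $\le\bar n(k)$. Hence the difference is zero.
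\end{proof}

\section{Cheeger ideal boundary conditions}\label{sec:BC}

From now on we are in the setting of \cite{ALMP}: $\X$ is compact and smoothly (that is, Thom--Mather) stratified, and $g$ is a rigid, suitably scaled iterated incomplete edge ($\iie$) metric. Forms are defined on the regular part and $d$ is taken distributionally. A form is in $L^2_{\loc}(\cU)$ if it is square integrable over the regular part of each compact subset of $\cU\subseteq\X$. The domain $\cD_{\max}(d)$ consists of the $\omega\in L^2$ with $d\omega\in L^2$.

A \textbf{chart} at $Y=Y_{n-k}$ is a distinguished neighborhood $\cV=B\times C(Z)$ given by the control data. Here $B\subseteq Y$ is an open cube with coordinates $y$, and the cone has radial variable $x\in[0,r)$, with $r\le1$. We write
\[
 M=B\times(0,r),\qquad \oM=B\times[0,r),\qquad \cV^\circ=\cV\cap\cU_k=M\times Z .
\]
Charts have two standard properties (see \cite[\S\S2--3]{ALMP11}). First, if $\cV'$ is a chart of $Z$, then $M\times\cV'$ is a chart of $\X$, at a stratum of codimension less than $k$. We call these the \textbf{product charts} of $\cV$. Second, on compact subsets of $\cV$, the metric $g$ is quasi-isometric to $dy^2+dx^2+x^2g_Z$ for any $\iie$ metric $g_Z$. For forms of degree $q$ along $Z$, the squared norm is therefore locally equivalent to
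\begin{equation}\label{eq:Norm}
 \int_M\|\omega(y,x)\|^2_{L^2(Z)}\,x^{f-2q}\,dy\,dx .
\end{equation}
In each chart we fix an arbitrary rigid, suitably scaled $g_Z$.

We recall the definition of an \textbf{analytic mezzoperversity} $\tL$ and of its domain \cite{ALMP}, \cite[\S5]{ABLMP}. Let $\cD_k$ be the domain obtained by imposing the conditions at the strata of codimension less than $k$, starting from $\cD_2=\cD_{\max}(d)$. The choices made so far restrict to a mezzoperversity on each link $Z$ of $Y$. We denote its domain by $\cD(Z)$ and the cohomology of this domain by $H^*(Z)$. If $k$ is even, $\cD_{k+1}=\cD_k$.

If $k$ is odd, the harmonic representatives of $H^{f/2}(Z)$ form a flat bundle $\Hmid\to Y$. In a chart, taking cohomology classes identifies it with the constant bundle $B\times H^{f/2}(Z)$. One chooses a flat subbundle $W(Y)$, which in a chart is a fixed subspace $W\subseteq H^{f/2}(Z)$. Let $\cD_k^{\min}$ be the graph closure of the forms in $\cD_k$ that vanish near $Y$. For $\omega\in\cD_k$, let $\omega_\delta$ be the component of $\omega$ orthogonal to $d(\cD_k^{\min})$.\footnote{In \cite[\S5]{ABLMP} the projection is printed as being off $\ker(\delta,\cD_{\min}(\delta))$. At an isolated singularity this would make $\omega_\delta$ exact and impose no condition. We read it as above, so that $\omega_\delta$ is coclosed and the expansion for $d+\delta$ applies. The only property of the projection that we use is $\omega-\omega_\delta\in\cD_k^{\min}$.}
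This form has an expansion at $Y$,
\begin{equation}\label{eq:Expansion}
 \omega_\delta=\alpha+dx\wedge\beta+v,\qquad v\in x^{1-\varepsilon}H^{-1}\ \text{ for all }\varepsilon>0,
\end{equation}
where $\alpha$ and $\beta$ are distributional forms on $Y$ with values in $\Hmid$, and $H^{-1}$ is the edge Sobolev space. (The factor $x^{-f/2}$ in \cite{ALMP} comes from using the coframe $x\,dz$.) One sets
\[
 \cD_{k+1}=\{\omega\in\cD_k:\alpha\text{ takes values in }W(Y)\},\qquad \cD_{\tL}(d)=\cD_{n+1}.
\]
We use \eqref{eq:Expansion} only to recognize $\alpha$ as a boundary value. If we pair it with a test form on $B$ and a middle degree harmonic form on $Z$, and take a smooth average over $t<x<2t$, the contribution of $v$ is $O(t^{1/2-\varepsilon})$, and so tends to zero with $t$.

\medskip

\emph{The results of this section and the next are proved together by induction on $n$.} We may thus assume them for all links; if there are no singular strata, nothing is being assumed. In particular, by Proposition \ref{prop:Stokes} and Theorem \ref{thm:Main} for $Z$, the domain $\cD(Z)$ is a closed subcomplex of the maximal domain, it does not depend on the metric, and $H^*(Z)$ is finite dimensional.

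It follows that $d$ has closed range on $\cD(Z)$ (cf.\ \cite{BL}). Let $P$ be the orthogonal projection of $L^2(Z)$ onto $\cH=\ker d\cap(\im d)^\perp$, which we identify with $H^*(Z)$. Let $G$ be the inverse of $d:\cD(Z)\cap(\ker d)^\perp\to\im d$, extended by zero on $(\im d)^\perp$. By the closed graph theorem, $G$ is bounded from $L^2(Z)$ to $\cD(Z)$ with its graph norm. On $\cD(Z)$ we have
\begin{equation}\label{eq:Green}
 dG+Gd=1-P,\qquad PG=0,\qquad Pd=dP=0 .
\end{equation}

A form $\omega\in L^2_{\loc}(\cV^\circ)$ can be contracted in two ways. For $h\in\cH$, the fibrewise inner product $\omega_h$ is a form on $M$. For a test form $\phi$ on $M$, the \textbf{slice} $\slice\phi\omega$ is a form on $Z$. For $\sigma$ on $M$ and $\zeta$ on $Z$, they are given by
\[
 (\sigma\wedge\zeta)_h=(\zeta,h)_{L^2(Z)}\,\sigma,\qquad
 \slice\phi{\sigma\wedge\zeta}=\Big(\int_M\phi\wedge\sigma\Big)\zeta .
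\]

\begin{definition}
Let $\omega,d\omega\in L^2_{\loc}(\cV)$, with $k$ odd. For $h\in\cH^{f/2}$ and a smooth form $\phi$ with compact support in $\oM$, set
\[
 b(\omega;\phi,h)=\int_M d\phi\wedge\omega_h+(-1)^{\deg\phi}\phi\wedge(d\omega)_h .
\]
We say that $\omega$ satisfies the \textbf{Stokes condition} in $\cV$ if $b(\omega;\phi,h)=0$ for all $\phi$ and all $h\perp W$. For even $k$ the condition is empty.
\end{definition}

The weight in \eqref{eq:Norm} is trivial for $q=f/2$, so $b$ is well defined and continuous in the graph norm. Moreover, for smooth functions $\chi$ on $\oM$,
\[
 b(d\omega;\phi,h)=\pm b(\omega;d\phi,h),\qquad b(\chi\omega;\phi,h)=b(\omega;\chi\phi,h).
\]
Hence the Stokes condition is closed, and is preserved by $d$ and by multiplication by $\chi$.

\begin{lemma}\label{lem:Slice}
Let $\omega,d\omega\in L^2_{\loc}(\cV^\circ)$. Then $\omega$ satisfies the Stokes condition in every product chart of $\cV$ if and only if all its slices lie in $\cD(Z)$. In this case $\omega$ is a current on $M$ with values in the Hilbert space $\cD(Z)$, and $(d\omega)_h=d(\omega_h)$ for $h\in\cH$.
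\end{lemma}

\begin{proof}
Integration by parts on $M$ gives
\[
 (-1)^{\dim M}d_Z\slice\phi\omega=\slice{d\phi}\omega+(-1)^{\deg\phi}\slice\phi{d\omega}.
\]
So each slice lies in the maximal domain of $Z$, and depends continuously on $\phi$ in the graph norm. Let $\cV'$ be a chart of $Z$ with test data $\phi',h'$. The same identity and Fubini's theorem give
\[
 b(\slice\phi\omega;\phi',h')=\pm\,b(\omega;\phi'\wedge\phi,h'),
\]
computed in $\cV'$ on the left and in $M\times\cV'$ on the right. By flatness the two charts have the same chosen subspace. The forms $\phi'\wedge\phi$ span a dense subspace of the test forms, so Proposition \ref{prop:Stokes} for $Z$ gives the equivalence. The last identity holds because $d=d_M+d_Z$ and $h\perp d(\cD(Z))$.
\end{proof}

We also need the boundary value of a scalar form $\sigma$ on $M$ with $\sigma,d\sigma\in L^2_{\loc}(\oM)$. Write $\sigma=u+dx\wedge w$, with $u$ and $w$ free of $dx$. Then $\partial_xu=d_Bw+\iota_{\partial_x}d\sigma$. Thus $u$ is a locally absolutely continuous function of $x\in[0,r)$ with values in $H^{-1}_{\loc}(B)$, and
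\begin{equation}\label{eq:Trace}
 \int_M d\phi\wedge\sigma+(-1)^{\deg\phi}\phi\wedge d\sigma=\pm\int_B\phi|_{x=0}\wedge u(0).
\end{equation}

\begin{proposition}\label{prop:Stokes}
Fix any family of charts whose cubes $B$ cover the singular strata. A form $\omega\in\cD_{\max}(d)$ belongs to $\cD_{\tL}(d)$ if and only if it satisfies the Stokes condition in each chart of the family. In particular, $\cD_{\tL}(d)$ is a closed subcomplex of $\cD_{\max}(d)$ that depends only on the subspaces $W$, and not on $g$.
\end{proposition}

\begin{proof}
We show by induction on $k$ that, for every such family, $\cD_k$ is cut out by the charts at strata of codimension less than $k$. Assume this for an odd $k$; for even $k$ there is nothing to add. Then $\cD_k$ is closed, and its elements satisfy the Stokes condition in all charts at those strata.

Let $\omega\in\cD_k$, let $\cV$ be a chart at $Y=Y_{n-k}$, and let $h\in\cH^{f/2}$. By Lemma \ref{lem:Slice}, $(d\omega)_h=d(\omega_h)$. So $b(\omega;\phi,h)$ is the boundary term \eqref{eq:Trace} for $\sigma=\omega_h$. It is zero for forms that vanish near $Y$, and hence by continuity on $\cD_k^{\min}$. Since $\omega-\omega_\delta\in\cD_k^{\min}$, we obtain from \eqref{eq:Expansion} that
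\[
 b(\omega;\phi,h)=b(\omega_\delta;\phi,h)=\pm\int_B\phi|_{x=0}\wedge\alpha_h .
\]
The values of $\alpha$ are cocycles in $\cD(Z)$, and the inner product of a cocycle with $h$ depends only on its class. Thus the Stokes condition holds in $\cV$ exactly when $\alpha$ takes values in $W$ over $B$. This completes the induction. For the last assertion, note that the metrics $g_Z$ were chosen independently of $g$.
\end{proof}

Let $\bA=\Ltwo$ be the sheaf of forms that agree, near each point of $\X$, with an element of $\cD_{\tL}(d)$. This is the sheafification of the domain considered in \cite{ABLMP}.

\begin{corollary}\label{cor:Sheaf}
The complex $\bA$ consists of fine sheaves, and $\bA(\X)=\cD_{\tL}(d)$. In a chart:
\begin{itemize}
\item[(a)] $\bA(\cV^\circ)$ consists of the $\cD(Z)$-valued currents $\omega$ on $M$ such that $\omega,d\omega\in L^2_{\loc}(\cV^\circ)$;
\item[(b)] $\bA(\cV)$ consists of those for which, in addition, $\omega,d\omega\in L^2_{\loc}(\cV)$ and the Stokes condition holds in $\cV$.
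\end{itemize}
\end{corollary}

\begin{proof}
By a cutoff we mean a function $\chi\in C_c^\infty(\oM)$ in some chart, regarded as a function on $\X$, or an element of $C_c^\infty(\cU_2)$. Cutoffs have bounded differentials. By Proposition \ref{prop:Stokes} and Lemma \ref{lem:Slice}, elements of $\cD_{\tL}(d)$ restrict to forms as in (b). Conversely, if $\omega$ is as in (b) and $\chi\in C_c^\infty(\oM)$, then $\chi\omega\in\cD_{\tL}(d)$: apply Proposition \ref{prop:Stokes} to $\cV$, its product charts, and the charts that miss the support of $\chi$. The same argument, omitting $\cV$, applies to $\omega$ as in (a) and $\chi\in C_c^\infty(M)$. So the forms described are sections of $\bA$, and cutoffs preserve the domain.

Every point has cutoffs of arbitrarily small support that equal one near it. By compactness, every open cover therefore has a finite subordinate partition of unity $\chi_1,(1-\chi_1)\chi_2,\dots$ that acts on the domain. This proves that $\bA$ is fine and identifies its global sections. Finally, a section over $\cV$ or $\cV^\circ$ becomes a global section when multiplied by a cutoff supported there. Since the cutoff can equal one on any given compact set, the section is as in (b) or (a).
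\end{proof}

\section{De Rham cohomology of $\iie$ metrics}\label{sec:deRham}

\begin{proposition}[Poincar\'e Lemma]\label{prop:Poincare}
In any chart, pull-back from $Z$ is an isomorphism $H^q(Z)\to H^q(\bA(\cV^\circ))$. The restriction map $H^q(\bA(\cV))\to H^q(\bA(\cV^\circ))$ is injective, with image
\[
 \begin{cases}
 H^q(Z)&\text{if }2q<f,\\
 W&\text{if }2q=f,\\
 0&\text{if }2q>f.
 \end{cases}
\]
On the regular part, $\bA$ is a resolution of the constant sheaf.
\end{proposition}

\begin{proof}
We first remove the link. Let $P$ and $G$ act fibrewise, with the sign convention $G(\sigma\wedge\zeta)=(-1)^{\deg\sigma}\sigma\wedge G\zeta$. On $\cD(Z)$-valued currents, \eqref{eq:Green} holds with $d=d_M+d_Z$, except that now $Pd=dP=d_MP$. The operator $P$ preserves the degree along $Z$. The operator $G$ lowers it by one, which multiplies the weight in \eqref{eq:Norm} by $x^2\le1$. So both preserve $L^2_{\loc}(\cV)$ and $L^2_{\loc}(\cV^\circ)$, and $dG\omega=\omega-P\omega-Gd\omega$ lies in these spaces whenever $\omega$ and $d\omega$ do. Also
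\[
 b(G\omega;\phi,h)=0,\qquad b(P\omega;\phi,h)=b(\omega;\phi,h).
\]
By Corollary \ref{cor:Sheaf}, $P$ and $G$ act on $\bA(\cV)$ and on $\bA(\cV^\circ)$. Each of these complexes is therefore homotopy equivalent to its image under $P$.

Choose a homogeneous orthonormal basis of $\cH$ that contains a basis of $W$. The image of $P$ is a direct sum, over the basis elements $h$, of complexes of forms $\sigma\wedge h$, where $\sigma=u+dx\wedge w$ is a scalar form on $M$. For $\cV^\circ$, the condition is $\sigma,d\sigma\in L^2_{\loc}(M)$. For $\cV$, it is
\[
 \sigma,d\sigma\in L^2_{\loc}(\oM;x^a\,dy\,dx),\qquad a=f-2\deg h,
\]
together with $u(0)=0$ if $a=0$ and $h\perp W$, by \eqref{eq:Trace}.

It remains to compute the cohomology of these scalar complexes. If $\sigma$ is closed, then $\partial_xu=d_Bw$, and so
\begin{equation}\label{eq:FTC}
 \sigma=u(c)+d\eta,\qquad \eta=\int_c^xw(t)\,dt .
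\end{equation}
This holds for $0<c<r$, and for $\cV$ it also holds with $c=0$ when $a\le0$. If $x^a\le Ct^a$ for all $t$ between $c$ and $x$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 x^a|\eta(y,x)|^2\le C\,\Big|\int_c^x t^a|w(y,t)|^2\,dt\Big| ,
\end{equation}
so that $\eta$ is locally square integrable for the same weight.

Suppose that $a<0$, or that $a=0$ and $h\perp W$. Then $u(0)=0$. In the first case this is because $a\le-1$, so that $x^a$ is not integrable at $0$. Take $c=0$. Then \eqref{eq:CS} holds with $C=1$, and $\eta$ has boundary value zero. Thus $\eta$ belongs to the complex and $\sigma=d\eta$. These summands of $\bA(\cV)$ are acyclic.

In all other summands $a\ge0$ and there is no boundary condition. By Fubini's theorem we can choose $c>0$ with $u(c)\in L^2_{\loc}(B)$. Then \eqref{eq:CS} holds with $C=c^{-a}$, and the weight is bounded, so both $\eta$ and $u(c)$ belong to the complex. Thus $\sigma$ is cohomologous to a closed form pulled back from $B$. Applying \eqref{eq:FTC} in each coordinate of $B$ in turn, with no weight, shows that $\sigma$ is cohomologous to a constant function. So the cohomology of the summand is $\R\,h$. The same unweighted argument applies to every summand of $\bA(\cV^\circ)$, and to cubes in the regular part.
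\end{proof}

The isomorphism $H^q(\bA(\cV^\circ))\cong H^q(Z)$ has a description that does not involve the trivialization. If $\omega=h+d\eta$ with $h\in\cH$, then the component of $\omega-h$ of degree zero along $M$ has all its slices in the closed subspace $d(\cD(Z))$. It therefore takes values in that subspace almost everywhere. So the isomorphism is restriction to almost any link $\{m\}\times Z$.

It is also compatible with shrinking the chart. As $\bA$ is fine, we have $Ri_{k*}i_k^*\bA=i_{k*}i_k^*\bA$, and we obtain for odd $k$ a canonical identification
\begin{equation}\label{eq:Flat}
 \bH^{f/2}(Ri_{k*}i_k^*\bA)|_{Y_{n-k}}=\text{the sheaf of flat sections of }\Hmid .
\end{equation}

\begin{theorem}\label{thm:Main}
Let $\X$ be a compact smoothly stratified pseudomanifold with a rigid, suitably scaled $\iie$ metric.
\begin{itemize}
\item[i)] For every analytic mezzoperversity $\tL$, the complex $\Ltwo$ belongs to $RP(\X)$. It is canonically isomorphic to $\cP(\cL)$, where $\cL$ consists of the sheaves of flat sections of the bundles in $\tL$.
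\item[ii)] The map $\tL\mapsto\cL$ is a bijection from analytic to topological mezzoperversities.
\item[iii)] For all $j$,
\[
 \mathbb H^j(\X;\cP(\cL))\cong\mathbb H^j(\X;\Ltwo)\cong H^j(\cD_{\tL}(d)),
\]
and these spaces are finite dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop:Poincare} applies to all smaller charts inside a given one, compatibly with restriction. Hence the cohomology sheaves of $\bA=\Ltwo$ are constant of finite rank on each cube $B$, so $\bA$ is constructible. The inclusion of the constants gives (RP1), and (RP2) is clear. The restriction maps in Proposition \ref{prop:Poincare} are the attaching maps, so Lemma \ref{lem:Attach} gives (RP3) and (RP4). Under \eqref{eq:Flat}, the image of the attaching map in degree $f/2$ is the sheaf of flat sections of $W(Y_{n-k})$. Theorem \ref{thm:Deligne} now gives (i).

For (ii), suppose that the analytic and topological choices in codimension less than an odd $k$ have been matched. By Corollary \ref{cor:Sheaf} they determine $\bA|_{\cU_k}$, whatever the later choices, and by (i) this complex is canonically isomorphic to $\cP_k$. By \eqref{eq:Flat}, the next topological choice is a locally constant subsheaf of the sheaf of flat sections of $\Hmid$. This is the same as a flat subbundle of $\Hmid$, which is the next analytic choice.

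Finally, $\bA$ is fine and has global sections $\cD_{\tL}(d)$, which gives the isomorphisms in (iii). The spaces are finite dimensional because $\bA$ is constructible and $\X$ is compact. This also completes the induction on $n$.
\end{proof}

\end{document}
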